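# Smooth limits of hypersurfaces of prime degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**(1.1)** Let $\mathcal Y\to\Delta$ be a smooth projective family over a smooth pointed complex curve $(\Delta,0)$. Suppose that the fibers over $\Delta\setminus\{0\}$ are hypersurfaces of degree $d$ and dimension $n\ge 3$. We call the special fiber $Y$ a *smooth limit* of these hypersurfaces. For composite $d$, Mori [Mo] found limits which are not hypersurfaces, and he asked whether this can happen for a prime degree $d=p$.

In dimensions one and two it does happen (cf. [Gr], [Ho]). By an example of Reid, it also happens for quintic threefolds if two nodes are allowed on the limit (cf. [OS]). For smooth limits with $n\geq 3$, the cases $p=2,3$ are classical. Ottem and Schreieder [OS] proved that $Y$ is a hypersurface if $p=5$ or $(n,p)=(3,7)$. For arbitrary $p$, they obtain the same conclusion if the limit of the hyperplane system has no base points, or if it defines a birational map and $p\ge n+2$.

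**(1.2)** Denote by $L$ the limit of $\mathcal O(1)$, and by $\varphi:Y\dashrightarrow Z\subseteq\mathbb P^{n+1}$ the rational map given by the limits of the linear forms. Our first result settles four more degrees for threefolds.

**Theorem A:** *Every smooth limit of hypersurfaces of degree $11$, $13$, $17$, or $19$ in $\mathbb P^4$ is a hypersurface.*

The second result concerns all primes and all dimensions. Let $\tilde Z\to Z$ be a resolution with hyperplane class $M$. We call an integer $b$ *admissible* if a positive multiple of $K_{\tilde Z}-(b-n-2)M$ is effective. For example, $\deg Z$ is admissible if $Z$ is a hypersurface with canonical singularities, and $n+2$ is admissible if $\kappa(\tilde Z)\ge0$.

**Theorem B:** *Let $Y$ be a smooth limit of hypersurfaces of prime degree and dimension $n\ge3$. Assume that $\varphi$ is generically finite; this is automatic for $n=3$. Then $Y$ is a hypersurface in each of the following cases:*

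*(i) $L^m$ is globally generated for some prime power $m$ such that $m\le 3$, or $m\le b$ with $b$ admissible.*

*(ii) $\deg\varphi$ is a prime power, and $\deg\varphi\le b-n+2$ for some admissible $b\ge n+2$.*

Neither theorem assumes that the sections of $L^m$ extend to the nearby fibers. We do not answer Mori's question in general; the remaining cases are described in (4.4).

**(1.3)** In §2 we embed $Y$ into a degeneration $X$ of $\mathbb P^{n+1}$ which has a factorial coordinate ring and is not a cone over $Y$. If $Y$ is not a hypersurface, then this ring carries a derivation of negative degree. Thus $X$ is fibered by affine lines, and the equation of $Y$ becomes a polynomial in one variable.

In §3 we locate the roots of this polynomial with respect to certain non-archimedean discs. A root outside the discs produces a base point and satisfies a discrepancy inequality (cf. (3.3)). If there are no such roots and a divisibility condition holds, then the section ring of $Y$ is a free module with an explicit basis (cf. (3.4)). This forces $H^1(Y,L^m)$ to vanish on many intervals of degrees. In §4 we compare the dimensions of $H^0(Y,L^m)$ on two of these intervals and reach a contradiction.

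## 2. The ambient space and its vector field

**(2.1)** *Notation:* Put $N:=n+1$ and $P(m):=\binom{m+N}{N}$, regarded as a polynomial in $m$. Let $\mathcal O$ be the local ring of $(\Delta,0)$, with parameter $t$ and fraction field $K$. We work over $\mathcal O$ and allow finite base changes. In particular, $\mathcal O(1)$ extends to a line bundle $\mathcal L$ on $\mathcal Y$, and $L=\mathcal L|_Y$.

The variety $Y$ has the integral cohomology and the Hodge numbers of a smooth hypersurface. Hence $L$ is ample, and
$$\operatorname{Pic}Y=\mathbb Z\cdot L,\qquad (L)^n=p,\qquad \omega_Y=L^{p-N-1},\qquad h^{1,0}=h^{2,0}=0 .$$
We write $R:=\bigoplus_m H^0(Y,L^m)$. A basis $x_0,\dots,x_N$ of $H^0(\mathcal Y,\mathcal L)$ embeds the generic fiber as a hypersurface $F=0$. Its restriction to $Y$ is linearly independent and defines $\varphi$. Every member of $|L|$ is a prime divisor, so the base locus of $\varphi$ has codimension at least two.

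**(2.2)** The following construction combines Pinkham's description of extensions as deformations of negative weight [Pi] with a rescaling in the manner of Langton [La]. Let
$$\mathcal P:=\bigoplus_i K[x]_{ip},\qquad \mathcal B:=\bigoplus_iH^0(\mathcal Y,\mathcal L^{ip}),\qquad B:=\bigoplus_i R_{ip},$$
all graded by $i$. Then $\mathcal B_K=\mathcal P/(F)$. Since $H^1(Y,L^{ip})=0$ for $i\ge0$, we also have $\mathcal B/t\mathcal B=B$.

**Proposition:** *After a finite base change, there are a multiple $f\in K^*F$ and a finitely generated graded $\mathcal O$-algebra $\mathcal A\subseteq\mathcal P$ containing $f$ such that*

*(i) $\mathcal A_K=\mathcal P$ and $\mathcal A/f\mathcal A=\mathcal B$;*

*(ii) no derivation of $\mathcal A/t\mathcal A$ of degree $-1$ sends $f$ to $1$.*

**Proof:** Write $\mathcal B=\mathcal O[y]/(g_1,\dots,g_r)$ with homogeneous generators and relations, and choose a graded $\mathcal O$-linear section $\sigma:\mathcal B\to\mathcal O[y]$. For homogeneous lifts $\tilde y\in\mathcal P$ of the generators, there are unique expansions
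$$g_\lambda(\tilde y)=\sum_{i\ge1}F^i\,\sigma(g_{\lambda i})(\tilde y),\qquad g_{\lambda i}\in\mathcal B_K .$$
The Jacobian matrix of the relations defines maps
$$J_i:\bigoplus_y\mathcal B_{\deg y-i}\longrightarrow\bigoplus_\lambda\mathcal B_{\deg g_\lambda-i}.$$
Modulo $t$, the kernel of $J_i$ consists of the derivations of $B$ of degree $-i$. These vanish, because $H^0(Y,L^{-ip})=0$ and, by Wahl's theorem [Wa], $H^0(Y,T_Y\otimes L^{-ip})=0$. Hence the image of $J_i$ has an $\mathcal O$-linear complement $C_i$.

Replacing $\tilde y$ by $\tilde y+F^i\sigma(h)(\tilde y)$ adds $J_ih$ to the vector $g_{\bullet i}$ and leaves the previous vectors unchanged. So we may assume $g_{\bullet i}\in C_i\otimes K$ for all $i$. Not all of these vectors vanish. Otherwise $\mathcal P\cong\mathcal B_K[F]$, whereas $H^0(\mathbb P^N,T(-p))=0$.

After a base change, we replace $F$ by a suitable $f=t^cF$ such that all the $g_{\lambda i}$ become integral and not all of them vanish modulo $t$. Put $\mathcal A:=\mathcal O[\tilde y,f]$. Induction on the degree gives $\mathcal A=\bigoplus_if^i\sigma(\mathcal B)(\tilde y)$, which proves (i).

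The kernel of a derivation as in (ii) would map isomorphically onto $B$. Thus there would be lifts $y'\in\mathcal A/t\mathcal A$ with $g_\lambda(y')=0$. They differ from $\tilde y$, so $\tilde y\equiv y'+f^ih \pmod{f^{i+1}}$ for some $i\ge1$ and some nonzero vector $h$ over $B$. But then $g_{\bullet i}\equiv J_ih\ne0$ modulo $t$, contradicting $g_{\bullet i}\in C_i$. $\Box$

**(2.3)** Let $\mathcal X:=\operatorname{Proj}\mathcal A$, with special fiber $X$. Since $B$ is a normal domain, so is $\mathcal A/t\mathcal A$. The equation $f=0$ defines $Y$ as a smooth ample Cartier divisor in $X$. Therefore $X$ has only finitely many singular points, none of them on $Y$. Denote their complement by $X^\circ$.

The bundle $\mathcal O_{\mathbb P^N}(1)$ extends uniquely to the smooth locus of $\mathcal X$, because $X$ is a principal prime divisor. Its restriction $H$ to $X^\circ$ satisfies
$$H|_Y=L,\qquad H^p=\mathcal O(Y),\qquad \omega_{X^\circ}=H^{-N-1}.$$
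Put $S:=\bigoplus_mH^0(X^\circ,H^m)$. This is a finitely generated domain of dimension $N+1$ with $X=\operatorname{Proj}S$. Its $p$-th Veronese subring is $\mathcal A/t\mathcal A$, and from now on $\deg f=p$.

The $x_i$ belong to $S_1$. Indeed, if $x_i$ had a pole of order $c>0$ along $X$, then $t^cx_i$ would give a nonzero element of $S_1$ divisible by $f$.

**Lemma:** *The ring $S$ is factorial, and $S_m=R_m$ for $m<p$.*

**Proof:** Let $\mathcal F$ be a reflexive sheaf of rank one on $X$ with $\mathcal F|_Y=L^m$ and $m<p$. We have $H^1(X,\mathcal F(-iY))=0$ for $i\gg0$, since $\mathcal F$ has depth at least two. By Kodaira vanishing on $Y$, this descends to $i=1$. Hence all sections of $L^m$ lift to $\mathcal F$, which gives $S_m=R_m$.

For $m=0$ we obtain a section whose divisor misses the ample divisor $Y$, so $\mathcal F$ is trivial. Thus $\operatorname{Cl}X=\mathbb Z\cdot H$. Consequently $S$ is the Cox ring of a variety with free class group, and such a ring is factorial. $\Box$

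**(2.4)** *Except in Proposition (2.7), we assume until the end of (4.2) that $\varphi$ is generically finite and that $Y$ is not a hypersurface.*

Outside finitely many lines, $\operatorname{Spec}S$ is the $\mathbb C^*$-bundle over $X^\circ$ associated with $H$. It carries a nowhere vanishing $(N+1)$-form $\Omega$ of degree $N+1$. For reasons of degree, $dx_0\wedge\dots\wedge dx_N$ is a constant multiple of $\Omega$.

This constant is zero. Otherwise, the $x_i$ would define an equivariant étale map from the $\mathbb C^*$-bundle to $\mathbb C^{N+1}$. The fiber over the origin would be finite and invariant, hence empty. So $Y\to\mathbb P^N$ would be an unramified morphism, and it would be an embedding by the Fulton–Hansen theorem [FH], since $2n>N$.

Thus the $x_i$ have transcendence degree $N$ both in $S$ and in $S/fS$. The derivations of $S$ killing all the $x_i$ are therefore the multiples of a single homogeneous derivation $\partial$, whose values have no common factor. In particular, there are $n_i\in S$, not all zero, such that
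$$dx_0\wedge\dots\wedge dx_{i-1}\wedge dh\wedge dx_{i+1}\wedge\dots\wedge dx_N=n_i\,\partial(h)\,\Omega\qquad(h\in S).$$
Write $\deg\partial=-e$, so that $\deg n_i=e-1$. Contracting the zero form $dh\wedge dx_0\wedge\dots\wedge dx_N$ with the Euler field yields $\sum_in_ix_i=0$. Hence the $n_i$ are not constant multiples of a single element, and $e\ge2$.

Having negative degree, $\partial$ is locally nilpotent. We recall the standard consequences (cf. [Fr], Chapter 1).

- The kernel $A:=\ker\partial$ contains all factors of its nonzero elements. Hence $A$ is factorial, and its primes remain prime in $S$.
- With $Q:=\operatorname{Frac}A$, we have $S\otimes_AQ=Q[w]$, where $w$ is homogeneous of degree $e$ and $\partial w=1$.
- The leading coefficient of an element of $S$ with respect to $w$ belongs to $A$.

Comparing transcendence degrees, we see that $A$ embeds into $S/fS$. So the prime element $f$ is an irreducible polynomial
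$$f=c\,w^k+\dots\in Q[w],\qquad k\ge1,\qquad p=ke+\deg c. \tag{1}$$
If $Q_0$ denotes the degree zero part of $Q$, then $\mathbb C(Z)\subseteq Q_0\subseteq\mathbb C(Y)$ and $k=[\mathbb C(Y):Q_0]$.

**Lemma:** *No $h\in S$ satisfies $\partial h=1$. In particular, $e<p$, and $R_m=A_m$ for $m\le e$.*

**Proof:** Otherwise $S=A[h]$ with $\deg h=e\ge2$. At the point of $X$ defined by $A_+$, all elements of degree not divisible by $e$ vanish. So this point lies outside $X^\circ$, hence outside $Y$. Thus $f$ contains a pure power of $h$. Since $p$ is prime, this gives $e=p$ and $\partial f\in\mathbb C^*$, contradicting Proposition (2.2)(ii). $\Box$

**(2.5) Example:** Mori's limits of composite degree $kb$ are given by $g(x)=y^k-h(x)=0$ in $\mathbb P(1^{N+1},b)$, with $\deg g=b$. Here $A=\mathbb C[x]/(g)$, $S=A[y]$, $\partial=\partial/\partial y$, and $e=b$. This is the situation ruled out by the previous lemma.

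**(2.6)** The $N$-form $\Omega_A:=\iota_\partial\Omega$ has degree $N+1-e$ and does not vanish along any divisor. It provides lower bounds for $e$.

Let $W$ be a smooth projective model of $\mathbb C(Z)$ or of $Q_0$, with a morphism to $Z$ and hyperplane class $M$. A nonzero section of $r(K_W+iM)$, with $r>0$, pulls back to a multiple of $\Omega_A^{\otimes r}$ which has degree $ri$ and is regular in codimension one. The factor is an element of $S$, hence
$$e\ge N+1-i. \tag{2}$$
In particular, $e\ge b$ *for every admissible $b$.*

We also need an observation from [OS]. Let $Y\dashrightarrow W$ be any dominant map to a smooth projective variety, and let $M$ be a class pulling back to $L$. Then $H^1(W,\mathcal O)=0$, and

$(*)$ *$M$ is not a sum of two classes each having at least two independent sections.*

Indeed, both classes would pull back to positive powers of $L$. Now suppose that $|M|$ is free and maps $W$ birationally onto a variety of minimal degree which is not a linear space. By the del Pezzo–Bertini classification [EH], this variety is a quadric, a scroll, or a (possibly trivial) cone over the Veronese surface. Condition $(*)$ leaves only the quadrics of rank at least five.

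**Proposition:** *We have $e\ge3$.*

**Proof:** Assume $e=2$, and let $W$ be a model of $Q_0$. By (2), $H^0(K_W+(n-1)M)=0$. Kawamata–Viehweg vanishing and $H^1(W,\mathcal O)=0$ show that the intersection of $n-1$ general members of $|M|$ is a rational curve, and that $h^0(M)=M^n+n$. So $|M|$ maps $W$ birationally onto a variety of minimal degree. Since $h^0(M)\ge n+2$, this is a quadric of rank at least five, and it equals $Z$. Its coordinate ring $A'\subseteq A$ is factorial and has fraction field $Q$.

We claim that $A'=A$. Otherwise, take a homogeneous $u/v\in A$, with $u,v$ coprime in $A'$ and $v$ non-constant. A prime factor $a\in S$ of $v$ also divides $u$. Modulo $a$, the $x_i$ then have transcendence degree at most $N-2$. So their differentials have rank at most $N-1$ along $a=0$, which means that $a$ divides all the $n_i$. These have degree one, and we contradict (2.4).

It follows that $\dim R_2=\dim A_2=P(2)-1$. Since $p>2$, this contradicts semicontinuity. $\Box$

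**(2.7) Proposition:** *If $n=3$, then $\varphi$ is generically finite.*

**Proof:** Let $W$ resolve $Z$. If $Z$ is a curve, then $W=\mathbb P^1$ and $\deg M\ge4$, contradicting $(*)$.

Let $Z$ be a surface. Then $q(W)=p_g(W)=0$. The saturation of the pullback of $\omega_W$ in $\Omega^2_Y$ is a negative power of $L$, since $h^{2,0}(Y)=0$. Hence $h^0(K_W+M)\le1$. This number is the genus of a general member of $|M|$.

If the genus is zero, then $|M|$ maps $W$ birationally onto a surface of minimal degree, which is excluded by (2.6).

If the genus is one, then $W$ is rational, and $K_W+M$ is effective of $M$-degree zero. After contracting the $(-1)$-curves of $M$-degree zero, the Hodge index theorem gives $M=-K_W$. Either $W=\mathbb P^2$, or $W$ has a ruling with fiber $C$ and $h^0(M-C)\ge5-3$. Both cases contradict $(*)$. $\Box$

## 3. Discs and roots

**(3.1)** Fix a homogeneous prime $a\in A$. We describe $S$ over the discrete valuation ring $A_{(a)}$, following the description of Danielewski surfaces by Fieseler [Fi].

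Let $\mathbf k$ be the residue field of $A_{(a)}$. The special fiber of $S\otimes A_{(a)}$ is a one-dimensional domain with a nonzero locally nilpotent derivation. Hence it is a polynomial ring over a finite extension of $\mathbf k$. Choose an unramified embedding $A_{(a)}\subseteq\bar{\mathbf k}[[a]]$. Over this ring, $\operatorname{Spec}S$ becomes smooth, and its special fiber is a disjoint union of affine lines. The Galois group of $\mathbf k$ permutes them transitively.

By Hensel's lemma, there is a section through each line. Moving it with the flow of $\partial$ gives an open chart isomorphic to the affine line over $\bar{\mathbf k}[[a]]$, and these charts cover the scheme. Denote by $w_1,w_2,\ldots\in\bar{\mathbf k}((a))$ the values of $w$ on the sections.

Let $\Lambda$ be an algebraic closure of $\bar{\mathbf k}((a))$, with valuation $\operatorname{ord}$ normalized by $\operatorname{ord}a=1$. For $r\ge0$ we define the discs
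$$D_\alpha(r):=\{u\in\Lambda\mid \operatorname{ord}(u-w_\alpha)\ge-r\},$$
and we let $\nu_a(r)$ be the number of distinct ones. The charts give the following facts.

(a) All elements of $S$ take integral values at $w=u$ if and only if $u\in\bigcup_\alpha D_\alpha(0)$.

(b) The number of roots of a nonzero $h\in Q[w]$ in $D_\alpha(r)$ does not depend on $\alpha$.

(c) The order $\operatorname{ord}_a$ along the prime $aS$ is the Gauss valuation of each disc $D_\alpha(0)$. Thus, putting $d_v:=\max\{0,-\operatorname{ord}(v-w_1)\}$, a monic $h$ satisfies
$$\operatorname{ord}_ah=-\sum_{h(v)=0}d_v=-\int_0^\infty\#\{\text{roots of } h\text{ outside }D_1(r)\}\,dr .$$

Since $a$ does not divide $f$, we obtain
$$\operatorname{ord}_ac=\sum_{f(v)=0}d_v. \tag{3}$$

**Definition:** *A root $u\in\Lambda$ of $f$ is called a stray root (at $a$) if it lies in none of the discs $D_\alpha(0)$.*

**(3.2) Example:** The local model to keep in mind is $S=A[z,f]/(af-z^k+q)$, with $\partial z=a$ and $z^k-q$ irreducible modulo $a$. Here $w=z/a$ and $c=a^{k-1}$. We have $\nu_a(r)=k$ for $r<1$ and $\nu_a(r)=1$ for $r\ge1$. Each of the $k$ small discs contains one root of $f$, so there are no stray roots.

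**(3.3) Proposition:** *Assume that there is a stray root. Then all elements of $A_+$ have a common zero on $Y$. Moreover, there are integers $j,\ell\ge1$ and $k_0\ge0$, and a rational number $\rho>0$, such that*

*(i) $k\ge k_0+j$ and $j\rho\le p-ke$;*

*(ii) $j\ge2+\ell\,(e-N-1)$;*

*(iii) $\ell\,(p-N-1)\le j-2+(k_0-1)\,j\rho$.*

**Proof:** Let $u$ be a stray root at $a$, and let $j$ be its degree over $\bar{\mathbf k}((a))$. Put $\rho:=d_u$, and let $k_0$ count the roots $v$ with $d_v<\rho$. All $j$ conjugates $v$ of $u$ have $d_v=\rho$. So (i) follows from (1) and (3).

*Step 1:* The rule $h\mapsto j\operatorname{ord}h(u)$ defines a divisorial valuation $\operatorname{ord}_E$ of $\mathbb C(Y)$. It has ramification index $j$ over the divisorial valuation $\operatorname{ord}_a$ of $Q_0$. Let $\eta$ be a rational section of $L$ generating $L$ at the center of $E$, and put $\ell:=-j\operatorname{ord}\eta(u)\in\mathbb Z$. A section $h\in S_m$ vanishes along $E$ to the order
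$$\operatorname{ord}_E(h/\eta^m)=j\operatorname{ord}h(u)+\ell m\ \ge0. \tag{4}$$
By (3.1)(a), some homogeneous $h$ has $\operatorname{ord}h(u)<0$. Hence $\ell\ge1$. On the other hand, $\operatorname{ord}h\ge0$ for $h\in A$, so $A_+$ vanishes on the center of $E$. In particular, this center lies in the base locus of $\varphi$. Therefore $E$ is exceptional over the smooth variety $Y$, and its discrepancy $\delta$ is at least $1$.

*Step 2:* The divergence of $\partial$ has negative degree, so $\partial$ preserves $\Omega$. Hence $\Omega_A$ comes from a top form of the field $Q$. This form has order zero at $a$, because $S$ is smooth over $A_{(a)}$ and $\Omega_A$ does not vanish along $a=0$.

Choose a linear combination $x$ of the $x_i$ not divisible by $a$. Then
$$\Omega_A=x^{N+1-e}\,\frac{dx}{x}\wedge\theta ,$$
where $\theta$ is a top form of $Q_0$ of order zero at $a$. It has order $j-1$ along $E$.

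On the cone over $Y$, the residue of $\Omega/f$ equals $\pm\Omega_A/\partial f$. It vanishes nowhere, so it also equals $\eta^{N+1-p}\,\frac{d\eta}{\eta}\wedge\theta_Y$ for a local generator $\theta_Y$ of $\omega_Y$. Comparing the orders along $E$, we find
$$\ell\,(N+1-e)+j-1=\operatorname{ord}_E(\partial f/\eta^{p-e})+\delta. \tag{5}$$
This implies (ii).

*Step 3:* We have $(\partial f)(u)=c\prod_{v\ne u}(u-v)$, where $v$ runs through the roots of $f$. Moreover, $\operatorname{ord}(u-v)\ge-\max\{\rho,d_v\}$. Using (3), we obtain
$$\operatorname{ord}(\partial f)(u)\ \ge\ \rho-\sum_{d_v<\rho}(\rho-d_v)\ \ge\ (1-k_0)\,\rho .$$
By (4), the right hand side of (5) is at least $(1-k_0)j\rho+\ell(p-e)+1$. This is (iii). $\Box$

**(3.4)** Now assume that there are no stray roots at any homogeneous prime. Then each disc $D_\alpha(r)$ contains $k/\nu_a(r)$ roots of $f$. So the set
$$\mathcal N:=\{\nu_a(r)\mid a\text{ a homogeneous prime of }A,\ r\ge0\}$$
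consists of divisors of $k$, and it contains $1$. For $i\ge0$ we define the integers
$$m_{a,i}:=\int_0^\infty\Big(i-\Big\lfloor\frac{i}{\nu_a(r)}\Big\rfloor\Big)dr,\qquad \varepsilon_i:=ie+\sum_am_{a,i}\deg a .$$
By (3), we have $m_{a,k}=\operatorname{ord}_ac$. In particular, only the factors of $c$ contribute to the sum. The sequence $m_{a,i}$ is non-decreasing in $i$, and $m_{a,k-1}=m_{a,k}$. Hence
$$\varepsilon_0=0,\qquad \varepsilon_{i}-\varepsilon_{i-1}\ge e,\qquad \varepsilon_{k-1}=p-e,\qquad \varepsilon_k=p. \tag{6}$$
In Example (3.2), we have $\varepsilon_i=i\deg z$ for $i<k$, but $\varepsilon_k=k\deg z-\deg a$.

**Theorem:** *Assume that there are no stray roots and that $\mathcal N$ is totally ordered by divisibility. Then $A$ is finitely generated, and $R$ is a free graded $A$-module with generators in the degrees $\varepsilon_0,\dots,\varepsilon_{k-1}$.*

**(3.5) Proof** (of the previous theorem): We construct the basis from the approximate roots of Abhyankar and Moh [AM].

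*Step 1:* By (3.1)(b), a monic $h\in Q[w]$ of degree $i$ has at most $\lfloor i/\nu_a(r)\rfloor$ roots in $D_1(r)$. Thus $\operatorname{ord}_ah\le-m_{a,i}$. Consequently, the leading coefficient of every element of $S$ of $w$-degree $i$ is divisible by
$$c_i:=\prod_aa^{m_{a,i}}.$$

*Step 2:* Put $G:=f/c$. For $\mu\in\mathcal N\cup\{k\}$, let $G_\mu$ be the polynomial part of $G^{\mu/k}\in Q((w^{-1}))$. It is homogeneous, and it is monic of $w$-degree $\mu$. We claim that $c_\mu G_\mu\in S$. It suffices to show $\operatorname{ord}_aG_\mu\ge-m_{a,\mu}$ for every homogeneous prime $a$.

Let $r_0$ be minimal with $\nu:=\nu_a(r_0)\le\mu$. By our assumption on $\mathcal N$, the number $\nu_a(r)$ divides $\mu$ for all $r\ge r_0$. After renumbering, $w_1,\dots,w_\nu$ are centers of the distinct discs $D_\alpha(r_0)$. On these discs we use the coordinates $T_\alpha:=a^{r_0}(w-w_\alpha)$ and the corresponding Gauss valuations $\xi_\alpha$. For each $\alpha$ we have
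$$\frac{\mu}{k}\,\xi_\alpha(G)=-\mu r_0-\int_{r_0}^\infty\Big(\mu-\frac{\mu}{\nu_a(r)}\Big)dr=-m_{a,\mu}.$$
Put $\Phi:=\prod_{\alpha=1}^\nu(w-w_\alpha)$. If the root $v$ lies in the disc with index $\alpha(v)$, then
$$G^{\mu/k}=\Phi^{\mu/\nu}\prod_v\Big(1+\frac{w_{\alpha(v)}-v}{w-w_{\alpha(v)}}\Big)^{\mu/k}.$$
Truncating the binomial series shows that $G_\mu$ is the polynomial part of a rational function $g=\Phi^{\mu/\nu}\Psi$. Here $\Psi$ is a polynomial in $T_1^{-1},\dots,T_\nu^{-1}$ with integral coefficients.

For $\beta\ne\alpha$, the function $T_\beta^{-1}$ is a power series in $T_\alpha$ with integral coefficients. Moreover, $\xi_\alpha(\Phi^{\mu/\nu})=-m_{a,\mu}$. So all coefficients of the Laurent expansion of $g$ in $T_\alpha$ have order at least $-m_{a,\mu}$. It follows that $g$ and each of its principal parts have $\xi_1$-value at least $-m_{a,\mu}$. Subtracting the principal parts from $g$ gives
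$$\operatorname{ord}_aG_\mu\ge\xi_1(G_\mu)\ge-m_{a,\mu}.$$

*Step 3:* Let $1=\mu_0\mid\mu_1\mid\dots\mid\mu_s=k$ be the elements of $\mathcal N\cup\{k\}$. Write $i=\sum_\lambda i_\lambda\mu_\lambda$, with $0\le i_\lambda<\mu_{\lambda+1}/\mu_\lambda$ for $\lambda<s$. Then $\lfloor i/\nu\rfloor=\sum_\lambda i_\lambda\lfloor\mu_\lambda/\nu\rfloor$ for all $\nu\in\mathcal N$. Hence
$$z_i:=\prod_\lambda(c_{\mu_\lambda}G_{\mu_\lambda})^{i_\lambda}\in S_{\varepsilon_i}$$
has $w$-degree $i$ and leading coefficient $c_i$. By Step 1, the $z_i$ form an $A$-basis of $S$.

Up to a constant, $z_{i+k}=fz_i$. So $S/fS$ is free over $A$ with basis $z_0,\dots,z_{k-1}$. In particular, $A$ is finitely generated. Since $A$ is normal, $S/fS$ has depth at least two. Its punctured spectrum is the $\mathbb C^*$-bundle over $Y$, and therefore $S/fS=R$. $\Box$

## 4. Counting sections

**(4.1) Theorem:** *Let $\varphi$ be generically finite, and assume that $Y$ is not a hypersurface. Then either there is a stray root, or $\mathcal N$ is not totally ordered by divisibility. In the second case, $k$ has at least two distinct prime factors.*

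**(4.2) Proof:** Assume that the hypotheses of Theorem (3.4) are satisfied.

*Step 1:* If $\nu$ is the largest element of $\mathcal N$, then $p=\varepsilon_k=(k/\nu)\,\varepsilon_\nu$. Since $p$ is prime and $\varepsilon_\nu\ge2$, we have $\nu=k$. Moreover, $k>1$; otherwise $c$ would be constant and $e=p$.

Let $\mu$ be the second largest element of $\mathcal N$, and put $q:=k/\mu\ge2$ and $\zeta:=\varepsilon_\mu$. The definition of the $\varepsilon_i$ gives
$$\varepsilon_{i+\mu}=\varepsilon_i+\zeta\quad(i+\mu<k),\qquad q\zeta>p. \tag{7}$$
The inequality is strict because $\nu_a(r)=k$ on some interval of positive length, for some $a$.

*Step 2:* Let $h^i(m)$ be the dimension of $H^i(\operatorname{Proj}A,\mathcal O(m))$, and let $\chi(m)$ be the alternating sum of these numbers. By Theorem (3.4),
$$h^i(Y,L^m)=\sum_{\lambda<k}h^i(m-\varepsilon_\lambda). \tag{8}$$
We apply Kodaira vanishing on $Y$ and look at the summands with $\varepsilon_0=0$ and $\varepsilon_{k-1}=p-e$. This shows that
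$$h^1(m)=0\ \text{ for }m<0,\qquad h^i(m)=0\ \text{ for }i>0,\ m\ge e-N. \tag{9}$$

The map $\operatorname{Spec}R\to\operatorname{Spec}A$ is flat of degree $k$, and $\mathbb C^*$ acts freely on the source outside the vertex. So all stabilizers on the punctured spectrum of $A$ have order dividing $k$. Hence $\mathcal O(k)$ is invertible, and $\chi$ is a polynomial on each residue class modulo $k$.

Put $\psi(m):=\sum_{\lambda<\mu}\chi(m-\varepsilon_\lambda)$. By (7) and (8),
$$\psi(m)+\psi(m-\zeta)+\dots+\psi(m-(q-1)\zeta)=\chi(Y,L^m).$$
This equation also has a polynomial solution $\beta$, with leading term $(p/q)\,m^n/n!$. The difference $\pi:=\psi-\beta$ has period $q\zeta$, so it is bounded. Being a polynomial on each class modulo $k$, *the function $\pi$ has period $k$.*

*Step 3:* For $\mu\le i\le k$, consider the interval $I_i:=\{\varepsilon_i-N,\dots,\varepsilon_i-1\}$, and let $m\in I_i$.

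By (6) and (7), each of the numbers $m-\varepsilon_\lambda$ and $m-\zeta-\varepsilon_\lambda$, with $\lambda<k$, is either negative or at least $e-N$. Thus (8) and (9) give
$$H^1(Y,L^m)=H^1(Y,L^{m-\zeta})=0 .$$
So both bundles have as many sections as on the general fiber. Since $-N\le m-\zeta<m<p$, these numbers are $P(m)$ and $P(m-\zeta)$.

Now we subtract the two instances of (8) for $H^0$. By (7), the terms $h^0(m-\varepsilon_\lambda)$ with $\lambda\ge\mu$ cancel. The remaining subtracted terms vanish, because $m<q\zeta$. For $\lambda<\mu$ we have $m-\varepsilon_\lambda\ge e-N$, so we may replace $h^0$ by $\chi$. We obtain $\psi(m)=P(m)-P(m-\zeta)$. In other words,
$$\pi(m)=\gamma(m):=P(m)-P(m-\zeta)-\beta(m)\qquad\text{for }m\in I_\mu\cup\dots\cup I_k .$$
The polynomial $\gamma$ has leading term $(\zeta-p/q)\,m^n/n!$. By (7), its degree is exactly $n$.

*Step 4:* There are $k-\mu+1>k/2$ intervals. So for some $i\ne i'$, the residues of $\varepsilon_i$ and $\varepsilon_{i'}$ modulo $k$ are equal or adjacent. Choose $s\in k\mathbb Z$ with $|\varepsilon_{i'}-\varepsilon_i-s|\le1$. By (6), $s\ne0$.

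The intervals $I_i$ and $I_{i'}-s$ have at least $N-1=n$ elements in common. Since $\pi$ has period $k$, each of them is a zero of $\gamma(m+s)-\gamma(m)$. But this polynomial has degree exactly $n-1$, a contradiction. $\Box$

**(4.3)** We can now prove the results of (1.2). In both proofs, suppose that $Y$ is not a hypersurface. The map $\varphi$ is generically finite, by assumption or by Proposition (2.7). We show that neither alternative of Theorem (4.1) can occur.

**Proof of Theorem B:** (i) By (2.6), we have $m\le e$. Hence $R_m=A_m$ by Lemma (2.4). These sections have no common zero, so Proposition (3.3) excludes stray roots.

The finite morphism defined by $L^m$ has degree dividing $m^np$, and the function field of its image is contained in $Q_0$. Thus $k$ divides $m^np$. Since $k<p$, it divides $m^n$ and has at most one prime factor.

(ii) Here $e\ge b\ge N+1$. The number $k$ divides $\deg\varphi$, so it has at most one prime factor. Assume that there is a stray root, and use the notation of (3.3). Note that $p>N+1$.

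If $k_0\le2$, then (3.3)(i) and (iii) give $p-N-1\le j-2+p-ke$. This implies $k(e-1)\le N-1$, which is false. Hence $k_0\ge3$, and (3.3)(ii) yields
$$k\ \ge\ 3+j\ \ge\ e-n+3\ >\ b-n+2\ \ge\ \deg\varphi ,$$
a contradiction. $\Box$

**Proof of Theorem A:** We have $N=4$, $e\ge3$, and $11\le p\le19$. For a stray root, Proposition (3.3) gives
$$p-5\le j-2+(k_0-1)\,j\rho,\qquad 0<j\rho\le p-3(k_0+j).$$
If $k_0\le1$, then $p\le j+3<p/3+3$, which is false. If $k_0\ge2$, we obtain
$$(k_0-2)\,p\ \ge\ 3(k_0-1)(k_0+j)-j-3\ \ge\ 3k_0^2-7 .$$
This is impossible for $k_0=2$. For $k_0\ge3$, it says that $p\ge3k_0+6+5/(k_0-2)\ge20$. So there are no stray roots.

By (1), we have $k\le6$. Theorem (4.1) leaves only $k=6$, and then $\deg c\le1$. However, every prime $a$ with $\nu_a(0)>1$ satisfies $\operatorname{ord}_ac=m_{a,k}\ge k/2=3$. Hence $\mathcal N=\{1\}$, which is totally ordered. $\Box$

**(4.4) Remark:** The proofs depend on the factoriality of $S$, hence on $\operatorname{Pic}Y=\mathbb Z\cdot L$ and the smoothness of $Y$. This is why they do not apply to the examples of Griffin, Horikawa, and Reid.

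For threefolds, Proposition (2.7) and Theorem (4.1) reduce Mori's question to excluding two situations: a stray root, or two incomparable numbers in $\mathcal N$. We do not know whether either can occur for $p\ge23$. In higher dimensions, one would also have to treat maps $\varphi$ which are not generically finite.

## References

[AM] S. S. Abhyankar, T. T. Moh: Newton–Puiseux expansion and generalized Tschirnhausen transformation I, II. J. Reine Angew. Math. 260 and 261 (1973).

[EH] D. Eisenbud, J. Harris: On varieties of minimal degree (a centennial account). Proc. Sympos. Pure Math. 46 (1987).

[FH] W. Fulton, J. Hansen: A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings. Ann. of Math. 110 (1979).

[Fi] K.-H. Fieseler: On complex affine surfaces with $\mathbb C^+$-action. Comment. Math. Helv. 69 (1994).

[Fr] G. Freudenburg: Algebraic Theory of Locally Nilpotent Derivations. 2nd edition, Springer 2017.

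[Gr] E. Griffin: Families of quintic surfaces and curves. Compositio Math. 55 (1985).

[Ho] E. Horikawa: On deformations of quintic surfaces. Invent. Math. 31 (1975).

[La] S. Langton: Valuative criteria for families of vector bundles on algebraic varieties. Ann. of Math. 101 (1975).

[Mo] S. Mori: On a generalization of complete intersections. J. Math. Kyoto Univ. 15 (1975).

[OS] J. C. Ottem, S. Schreieder: On deformations of quintic and septic hypersurfaces. J. Math. Pures Appl. 135 (2020); arXiv:1810.12711.

[Pi] H. Pinkham: Deformations of algebraic varieties with $G_m$ action. Astérisque 20 (1974).

[Wa] J. Wahl: A cohomological characterization of $\mathbb P^n$. Invent. Math. 72 (1983).
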